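\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\uqg}{U_q\widehat{\mathfrak g}}
\newcommand{\uqsl}{U_q\widehat{{\mathfrak s}{\mathfrak l}}_2}
\newcommand{\R}{{\mathcal R}}
\newcommand{\yy}{{\mathcal Y}}
\newcommand{\hc}{{\mathbf h}}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
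\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[The $q$--character homomorphism]{The $q$--character homomorphism
of a quantum affine algebra from the defining relations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Frenkel and Reshetikhin on
$q$--characters. It needs neither the product formula for the universal
$R$--matrix nor the classification of finite-dimensional
representations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\uqg$ be the non-twisted quantum affine algebra of a simple Lie
algebra $\g$, where $q\in\C^\times$ is not a root of unity, and let
$\Rep\uqg$ be the Grothendieck ring of its finite-dimensional
representations of type 1. E.~Frenkel and N.~Reshetikhin \cite{FR}
defined the $q$--character $\chi_q(V)$ of a representation $V$ as the
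Harish-Chandra projection of the trace of the universal $R$--matrix over
$V$. Their main result, Theorem~3 of \cite{FR}, says that $\chi_q$ is an
injective ring homomorphism
$$
\Rep\uqg\longrightarrow\Z[Y_{i,a}^{\pm1}]_{i\in I;\,a\in\C^\times},
$$
compatible with restriction to $U_q\g$ and to the quantum affine
subalgebras attached to subdiagrams. Characters of this kind had been
introduced for Yangians by H.~Knight \cite{Kn}.

The proof in \cite{FR} is short because it rests on three substantial
theorems. The first is the product formula for the universal $R$--matrix
\cite{KT,LSS,Da1}, which calls for a basis of root vectors and a
computation of the Hopf pairing on it. The second is I.~Damiani's formula
for the comultiplication of all the generators $h_{i,n}$ \cite{Da1}. The
third is the classification of irreducible representations by V.~Chari
and A.~Pressley \cite{CP1,CP2}, including the factorization of those of
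$\uqsl$ into evaluation modules.

Later accounts have shortened this list only in part. It is now usual to
define $\chi_q(V)$ by the joint spectrum of the $h_{i,n}$. An argument of
E.~Mukhin and C.~Young \cite[Sect.~3]{MY} then makes the factorization
theorem unnecessary. But one still needs Drinfeld polynomials to see that
the spectrum consists of monomials in the $Y_{i,a}$, Damiani's formula to
see that $\chi_q$ is multiplicative, and the product formula to return to
the original definition (see \cite[Sect.~2]{FM}, and \cite{Z} for a
recent account of the product formula).

In this paper we prove the theorem, with the original definition of
$\chi_q$, using none of these results. We take from the literature only
the structure needed to state it, namely the two realizations of $\uqg$
with their triangular decompositions and the existence of the
$R$--matrix, together with two textbook facts about skew derivations.
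They are all stated in Sect.~2. Two direct arguments do the rest.

The first concerns the eigenvalue of the series $\Phi_i(u)$ on a highest
weight vector. It is a rational function, and we have to show that it has
as many zeroes as poles in each coset of $q_i^{2\Z}$. If some coset had
too many poles, the residues along it would give two operators acting as
a $q$--oscillator. This cannot happen in finite dimension.

The second concerns the Harish-Chandra projection $D$ of the $R$--matrix.
We write the intertwining relation for just two kinds of elements,
$h_{j,1}$ and the Chevalley generators $e_j$. The former gives a first
order recursion, and the latter turns its solution into a formula for
$De_jD^{-1}$. This formula determines $D$ on irreducible representations.

Several ingredients are borrowed. Rationality of $\Phi_i(u)$ is due to
Beck--Kac and Hernandez \cite{BK,H2}. We derive it from the shift
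operator, as Gautam and Toledano Laredo do in \cite{GTL}, where contour
integrals are also used to separate spectral parameters. The
$q$--oscillator appears as an obstruction to finite dimension in
Hernandez's work on shifted quantum affine algebras \cite{H3}. The
passage from the highest weight to the other weights is that of
\cite{MY}. The idea that the first Cartan loop generator controls an
$R$--matrix recursively comes from the work of Gautam, Toledano Laredo
and Wendlandt on Yangians \cite{GTLW}. The value of $D$ is of course
known: it is the abelian factor of the product formula, see
\cite{DE,FR}. The proofs of multiplicativity and injectivity follow
\cite{FR}. What we have not found elsewhere are the proofs of
Proposition~\ref{highest} and Lemmas~\ref{recursion}
and~\ref{centralizer}.

Sect.~2 fixes the notation and lists what is assumed. The spectra of
$\Phi_i(u)$ are described in Sect.~3. In Sect.~4 we compute the
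$q$--characters and prove the theorem.

\section{Background}

\subsection{Root data}

In order to treat subdiagrams on the same footing as $\g$, we allow $\g$
to be semisimple. Let $\al_i$ and $\omega_i$, $i\in I$, be its simple
roots and fundamental weights, $P$ the weight lattice, $Q^+$ the set of
sums of simple roots (including $0$), and $\rho=\sum_i\omega_i$. Fix an
invariant inner product for which the numbers $r_i=(\al_i,\al_i)/2$ are
positive integers. In \cite{FR}, $\g$ is simple and the $r_i$ are
coprime. Put $B_{ij}=(\al_i,\al_j)$, and note that $B_{ij}\in r_i\Z$.

We fix a logarithm of $q$, and set $q_i=q^{r_i}$ and
$[n]_q=(q^n-q^{-n})/(q-q^{-1})$. The matrix $([B_{ij}]_q)$ is invertible
whenever $q$ is not a root of unity (see \cite[Lemma~1.1]{FM}). Its
inverse is denoted by $\wti B(q)$.

\subsection{Quantum affine algebras}

Let $U=\uqg$ be the quantum affine algebra at level $0$, with Cartan part
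$\C[P]$ spanned by elements $k_\la$, $\la\in P$. Its Chevalley generators
are $e_i,f_i$, $i\in I\cup\{0\}$. We put $k_i=k_{\al_i}$ for $i\in I$,
and $k_0=k_{-\theta}$, where $\theta$ is the maximal root. The
comultiplication is that of \cite{FR}:
$$
\Delta(k_\la)=k_\la\ot k_\la,\qquad
\Delta(e_i)=e_i\ot1+k_i\ot e_i,\qquad
\Delta(f_i)=f_i\ot k_i^{-1}+1\ot f_i.
$$
If $\g$ is not simple, $U$ is the tensor product of the algebras attached
to its simple factors, and the index $0$ stands for any of the affine
nodes.

The algebra $U$ is graded by {\em weight}, with $\wt e_i=\al_i$ for
$i\in I$ and $\wt e_0=-\theta$. It is also graded by {\em degree}, with
$\deg e_0=1$, $\deg f_0=-1$ and the other generators of degree $0$. Let
$N^+$ (resp., $N^-$) be generated by all the $e_i$ (resp., $f_i$),
including $i=0$. Multiplication $\C[P]\ot N^+\to U$ is injective.

In Drinfeld's realization \cite{Dr2,B1,Da2}, $U$ is generated by the
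$k_\la$, by elements $x^\pm_{i,m}$ of weight $\pm\al_i$ and degree
$m\in\Z$, and by elements $h_{i,n}$ of weight $0$ and degree $n\ne0$,
where $i\in I$. Set
$$
\Phi_i^\pm(u)=\sum_{m\in\Z}\phi^\pm_{i,m}u^m
=k_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{n>0}h_{i,\pm n}u^{\pm n}\Big),
\qquad \phi_{i,m}=\phi^+_{i,m}-\phi^-_{i,m}.
$$
The relations that we shall use are
\begin{equation}\label{rel}
[h_{i,n},x^\pm_{j,m}]=\pm\frac{[nB_{ij}]_q}{n}\,x^\pm_{j,m+n},\qquad
[x^+_{i,m},x^-_{j,n}]=\frac{\delta_{ij}\,\phi_{i,m+n}}{q_i-q_i^{-1}}.
\end{equation}
The two sets of generators are related by
\begin{equation}\label{beck}
x^+_{i,0}=e_i,\qquad x^-_{i,0}=f_i,\qquad x^-_{i,1}\in k_iN^+.
\end{equation}
The last property is read off from Beck's definition
$x^-_{i,1}=\pm T_{\omega_i}(f_i)$ in terms of the braid group \cite{B1};
compare \cite[Sect.~1]{BCP}.

Let $U^\pm$ be generated by the $x^\pm_{i,m}$, and $U^0$ by the $k_\la$
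and $h_{i,n}$. Then $U^0$ is the polynomial ring in the $h_{i,n}$ over
$\C[P]$, and multiplication $U^-\ot U^0\ot U^+\to U$ is bijective
\cite{B2,H1}. Hence
$$
U=U^0\oplus(L^-+L^+),\qquad L^-=\sum x^-_{i,m}U,\qquad
L^+=\sum Ux^+_{i,m}.
$$
The projection $\hc:U\to U^0$ is the {\em Harish-Chandra projection}; the
map ${\mathbf h}_q$ of \cite{FR} is its restriction. It is a map of
$U^0$--bimodules that preserves weight and degree. For $y$ of weight
$\beta$, the triangular decomposition gives
\begin{equation}\label{ideals}
y\in L^-\ \text{ if }\beta\notin Q^+,\qquad
y\in L^+\ \text{ if }-\beta\notin Q^+,\qquad
y-\hc(y)\in L^-\cap L^+\ \text{ if }\beta=0.
\end{equation}

\subsection{Skew derivations}\label{skew}

For $x\in N^+$ write $\Delta(x)=\sum x'k_{\wt x''}\ot x''$, with
$x',x''\in N^+$ homogeneous in weight and degree. Let $i\in I$. In
$\sum x'\ot x''$, denote by $\pa_ix\ot e_i$ the part whose second factor
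has degree $0$ and weight $\al_i$, and by $e_i\ot\pa_i'x$ the part whose
first factor has degree $0$ and weight $\al_i$. We need two standard
facts (see \cite[1.2.15, 3.1.6]{L} and \cite[6.17, 8.30]{J}).

\smallskip
(a) $(q_i-q_i^{-1})[x,f_i]=(\pa_ix)k_i-k_i^{-1}(\pa'_ix)$.

(b) If $x\in N^+$ has degree $0$ (so that it lies in $U_q\g$) and
non-zero weight, and $\pa'_ix=0$ for all $i\in I$, then $x=0$.

\subsection{The universal $R$--matrix}

We use only the defining properties of the universal $R$--matrix
\cite{Dr1,T}. It has the form $\R=\Theta T$. The factor $T$ acts by
$q^{-(\la,\mu)}$ on a tensor product of vectors of weights $\la$ and
$\mu$, so that
$$
T(x\ot y)T^{-1}=q^{-(\al,\beta)}\,xk_{-\beta}\ot yk_{-\al},\qquad
\al=\wt x,\quad\beta=\wt y.
$$
The factor $\Theta$ is a formal sum of elements of $N^+\ot N^-$ of total
weight and degree $0$, one for each weight and degree of the first
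factor. The one of weight $0$ and degree $0$ is $1\ot1$. If $\Delta'$ is
the opposite comultiplication, then
\begin{equation}\label{R}
\Delta'(x)\,\Theta=\Theta\cdot T\Delta(x)T^{-1}\quad(x\in U),\qquad
(\Delta\ot\id)\R=\R^{13}\R^{23}.
\end{equation}

\subsection{Finite-dimensional representations}\label{fd}

All representations are finite-dimensional and of type 1: we have
$V=\bigoplus_{\la\in P}V_\la$, and $k_\mu$ acts on $V_\la$ by
$q^{(\la,\mu)}$.

Let $V$ be irreducible and $\la$ a maximal weight of $V$. Then $V_\la$
contains an eigenvector $v$ of $U^0$, and all $x^+_{i,m}$ kill it. We
call $v$ the {\em highest weight vector}. We have $V=U^-v$, so
$V_\la=\C v$ and all other weights are lower. A weight vector killed by
all $x^+_{i,m}$ generates only weights lower than or equal to its own,
and so is a multiple of $v$. Finally, the character by which $U^0$ acts
on $v$ determines $V$, since $V$ is the unique irreducible quotient of
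the module induced from this character of $U^0U^+$.

\section{Spectra of $\Phi^\pm(u)$}

\subsection{The shift operator}\label{shift}

Fix a representation $V$, and let $E_j^\pm\subset\End V$ be the span of
the operators $x^\pm_{j,m}$, $m\in\Z$. By \eqref{rel}, the operator
$S=\pm[B_{jj}]_q^{-1}\ad h_{j,1}$ on $E_j^\pm$ sends $x^\pm_{j,m}$ to
$x^\pm_{j,m+1}$. It is surjective, hence invertible, and $S^{-1}$ is a
polynomial in $S$. In particular, $E_j^\pm$ is already spanned by the
$x^\pm_{j,m}$ with $m\ge0$.

For $n>0$, $\ad h_{i,n}$ acts on $E_j^-$ as $-[nB_{ij}]_qS^n/n$.
Exponentiating, we obtain for $y\in E_j^-$
\begin{equation}\label{conj}
\Phi_i^+(u)\,y\,\Phi_i^+(u)^{-1}=A_{ij}(uS)^{-1}(y),\qquad
A_{ij}(u)=q^{B_{ij}}\,\frac{1-uq^{-B_{ij}}}{1-uq^{B_{ij}}}.
\end{equation}

\begin{lem}\label{rational}
On $V$, the series $\Phi_i^+(u)$ and $\Phi_i^-(u)$ are the expansions at
$0$ and $\infty$ of one rational function $\Phi_i(u)$. For any polynomial
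$G(t)=\sum G_mt^m$,
\begin{equation}\label{residue}
\sum_mG_m\phi_{i,m}
=-\sum_{c\in\C^\times}\Res_{u=c}\,G(u^{-1})\Phi_i(u)\frac{du}{u}.
\end{equation}
\end{lem}

\begin{proof}
Take a polynomial $F\neq0$ with $F(S)=0$ on $E_i^+$. The equations
$[F(S)x^+_{i,0},x^-_{i,n}]=0$, $n\in\Z$, say that
$F(u^{-1})\Phi_i^+(u)=F(u^{-1})\Phi_i^-(u)$. The powers of $u$ are
bounded below on the left and above on the right, so both sides are the
same Laurent polynomial. This proves the first statement. It shows that
$\phi_{i,m}$ is the sum of the residues of $u^{-m}\Phi_i(u)\,du/u$ at $0$
and $\infty$, and \eqref{residue} follows from the residue theorem.
\end{proof}

\subsection{Highest weight vectors}

\begin{definition}
A rational function that is regular and non-zero at $0$ and $\infty$ is
called {\em $i$--balanced} if each coset of $q_i^{2\Z}$ in $\C^\times$
contains as many of its zeroes as of its poles, counted with
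multiplicities.
\end{definition}

\begin{prop}\label{highest}
Let $v\in V$ be a non-zero weight vector such that $E_i^+v=0$ and
$\Phi_i(u)v=\ga(u)v$. Then $\ga$ is $i$--balanced.
\end{prop}

\begin{proof}
We drop the index $i$ and write $p=q_i$. Since $\ga(0)\ga(\infty)=1$, the
function $\ga$ has as many zeroes as poles in $\C^\times$. So if it is
not balanced, some coset $O$ contains more poles than zeroes. Write
$\ga=\ga_O\ga'$, where $\ga_O(0)=1$, all zeroes and poles of $\ga_O$ in
$\C$ lie in $O$, and none of those of $\ga'$ do. Then $\ga_O(\infty)=0$.

Let $\Sigma\subset\C^\times$ consist of the poles of $\Phi(u)$ and the
inverses of the eigenvalues of $S$ on $E^-$. Let $N$ exceed $\dim E^-$
and the orders of these poles. By interpolation, there are polynomials
$F,G$ such that, to order $N$,
$$
F(u^{-1})\equiv1,\quad G(u^{-1})\equiv\ga'(u)^{-1}\ \text{ on }
\Sigma\cap O,\qquad
F(u^{-1})\equiv0\ \text{ on }\Sigma\setminus O.
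$$
Set $e=G(S)x^+_0$ and $f=F(S)x^-_0$. By \eqref{rel} and by
\eqref{residue} applied to $FG$,
\begin{equation}\label{ef}
(p-p^{-1})[e,f]
=-\sum_{c\in O}\Res_{u=c}\frac{\Phi(u)}{\ga'(u)}\,\frac{du}{u}.
\end{equation}

The operator $f$ lies in the sum of those generalized eigenspaces of $S$
whose eigenvalues have inverses in $O$. Therefore the rational function
$$
f(u)=p^{-2}(1-up^2S)(1-up^{-2}S)^{-1}(f)
$$
has poles only in $O$, and is regular at $\infty$. By \eqref{conj},
$\Phi(u)f^sv=\ga(u)f(u)^sv$ for all $s\ge0$. Thus, when we apply
\eqref{ef} to $f^sv$, the differential on the right becomes
$\ga_O(u)f(u)^sv\,du/u$. Because $\ga_O(\infty)=0$, its only pole outside
$O$ is $u=0$, with residue $p^{-2s}f^sv$. We obtain the $q$--oscillator
relation
$$
(p-p^{-1})[e,f]\,f^sv=p^{-2s}f^sv,\qquad s\ge0.
$$
As $ev=0$, it gives
$$
(p-p^{-1})\,ef^sv=(1+p^{-2}+\dots+p^{-2(s-1)})\,f^{s-1}v,\qquad s\geq1.
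$$
The coefficient is non-zero since $p$ is not a root of unity. So all the
vectors $f^sv$ are non-zero. They have distinct weights, which
contradicts $\dim V<\infty$.
\end{proof}

\subsection{General case}

Let $m=(m_{i,a})_{i\in I,\,a\in\C^\times}$ be a finitely supported family
of integers. Set
$$
\la(m)=\sum_{i,a}m_{i,a}\omega_i,\qquad
\ga_i^m(u)=\prod_a\Big(q_i\frac{1-uaq_i^{-1}}{1-uaq_i}\Big)^{m_{i,a}}.
$$
Denote by $V_m\subset V_{\la(m)}$ the joint generalized eigenspace on
which each $\Phi_i^+(u)$ has eigenvalue $\ga_i^m(u)$. Equivalently, each
$h_{i,n}$, $n>0$, has on $V_m$ the single eigenvalue
\begin{equation}\label{eigen}
\frac{q_i^n-q_i^{-n}}{n(q-q^{-1})}\sum_am_{i,a}a^n.
\end{equation}
These power sums determine $m$, by the Vandermonde determinant.

\begin{prop}\label{spectra}
For every representation $V$ we have $V=\bigoplus_mV_m$.
\end{prop}

\begin{proof}
Decompose the weight spaces $V_\la$ into joint generalized eigenspaces of
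the $\Phi_i^+(u)$, with eigenvalues $\ga_i(u)$. We must show that each
pair $(\la,(\ga_i))$ that occurs comes from some $m$. Passing to
composition factors, we may assume that $V$ is irreducible, so $V=U^-v$.

Let $y\in E_j^-$ be a generalized eigenvector of $S$ with eigenvalue $a$.
Then $\ad h_{i,n}+[nB_{ij}]_qa^n/n$ is nilpotent on $y$. Hence $y$ maps
the generalized eigenspace of $(\la,(\ga_i))$ to that of
$(\la-\al_j,(\ga_iA_{ij}(ua)^{-1}))$. Such $y$ span $E_j^-$, so every
eigenvalue is obtained in this way from the one on $v$. The function
$A_{ij}(ua)$ is $i$--balanced, because $q^{2B_{ij}}\in q_i^{2\Z}$, and
its values at $0$ and $\infty$ are $q^{B_{ij}}$ and $q^{-B_{ij}}$. By
Proposition~\ref{highest}, it follows that every $\ga_i$ is
$i$--balanced, with
$$
\ga_i(0)=\ga_i(\infty)^{-1}=q^{(\la,\al_i)}.
$$

Now match each zero of $\ga_i$ with a pole in the same coset, and write
the ratio of the two linear factors as a telescoping product. This gives
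$\ga_i=c_i\ga_i^m$ for some $m$ and some constants $c_i$. Comparing the
values of $\ga_i(0)/\ga_i(\infty)$, we find that $\la=\la(m)$. Comparing
the values at $0$, we then find that $c_i=1$.
\end{proof}

\section{The $q$--characters}

\subsection{Transfer-matrices}

Let $\tau_z$ multiply elements of degree $n$ by $z^n$. As in \cite{FR},
the transfer-matrix and the $q$--character of $V$ are
$$
t_V(z)=\Tr_V\big[(k_{2\rho}\ot1)\,(\tau_z\ot\id)(\R)\big]\in U[[z]],
\qquad \chi_q(V)=\hc(t_V(z))\in U^0[[z]].
$$
Here the first factor acts on $V$, and $T$ acts on $V_\la\ot U$ as
$1\ot k_{-\la}$.

\begin{lem}\label{hom}
The map $\chi_q:\Rep\uqg\to U^0[[z]]$ is a ring homomorphism.
\end{lem}

\begin{proof}
Traces are additive in exact sequences, and $t_{V\ot W}=t_Vt_W$ by the
second identity in \eqref{R}. The coefficients of $t_V(z)$ have weight
$0$. For $x,y$ of weight $0$ we have $y-\hc(y)\in L^+$, and so
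$\hc(xy)=\hc(x\,\hc(y))=\hc(x)\hc(y)$.
\end{proof}

\subsection{Comultiplication of $h_{j,1}$}

The following formula is known, and takes only a few lines to derive.

\begin{lem}\label{comult}
For $j\in I$,
$$
\Delta(h_{j,1})=h_{j,1}\ot1+1\ot h_{j,1}
-\sum_{i\in I}(q_i-q_i^{-1})[B_{ji}]_q\,x^-_{i,1}\ot e_i+\dots,
$$
where each omitted term has factors of weights $-\beta$ and $\beta$, for
some $\beta\in Q^+$ of height at least $2$.
\end{lem}

\begin{proof}
By \eqref{rel} and \eqref{beck}, the element
$h=h_{j,1}=[r_j]_q\,k_j^{-1}[e_j,x^-_{j,1}]$ lies in $N^+$, and
$[h,f_i]=-[B_{ji}]_q\,x^-_{i,1}$ lies in $k_iN^+$. Since
$k_iN^+\cap k_i^{-1}N^+=0$, fact (a) of Sect.~\ref{skew} gives
$$
\pa'_ih=0,\qquad (\pa_ih)k_i=-(q_i-q_i^{-1})[B_{ji}]_q\,x^-_{i,1},
\qquad i\in I.
$$
Write $\Delta(h)=\sum h'k_{\wt h''}\ot h''$. Since $\deg h=1$, in each
term one of $h',h''$ has degree $0$ and the other has degree $1$. By
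coassociativity,
$$
\sum(\pa'_ih')k_{\wt h''}\ot h''=\Delta(\pa'_ih)=0.
$$
So fact (b) shows that the terms with $\deg h'=0$ reduce to $1\ot h$. In
the remaining terms $\deg h''=0$, and therefore $\beta=\wt h''\in Q^+$.
Those with $\beta=0$ give $h\ot1$, and those with $\beta=\al_i$ give
$(\pa_ih)k_i\ot e_i$.
\end{proof}

\subsection{The Harish-Chandra projection of the $R$--matrix}

We write $\langle X\rangle=(\id\ot\hc)(X)$ and set
$$
D=\langle\Theta\rangle.
$$
The computations below take place in the algebra of formal sums
$\sum_{n\ge0}X_n$, where $X_n\in U\ot U^0$ has first factor of degree
$n$. They involve finitely many terms in each degree, because $\hc$ kills
all non-zero weights. The elements of $1\ot U^0$ are central in this
algebra. The first factors of $D$ have weight $0$, and $D_0=1$.

\begin{lem}\label{recursion}
For each $j\in I$, the element $D$ commutes with $h_{j,1}\ot1$, and
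\begin{equation}\label{De}
D\,(e_j\ot1)=\sum_{n\ge0}(x^+_{j,n}\ot k_j\phi^-_{j,-n})\,D.
\end{equation}
\end{lem}

\begin{proof}
We drop the index $j$, and write $h=h_{j,1}$, $x_n=x^+_{j,n}$,
$b=[B_{jj}]_q$ and $H=h\ot1+1\ot h$. By Lemma~\ref{comult} and
\eqref{ideals}, the second factors of $T\Delta(h)T^{-1}-H$ lie in $L^+$.
So \eqref{R} gives, for every $y\in U$,
\begin{equation}\label{basic}
\langle(1\ot y)\Delta'(h)\Theta\rangle
=\langle(1\ot y)\Theta\rangle\,H.
\end{equation}

Take $y=1$. The second factors of $\Delta'(h)-H$ lie in $L^-$, so we get
$HD=DH$. This is the first statement.

Next put $Z_n=\langle(1\ot x_{-n})\Theta\rangle$, and take $y=x_{-n}$
with $n\ge1$. By \eqref{ideals}, the product of $x_{-n}$ with an element
of weight $-\beta$, $\beta\in Q^+$, lies in $L^-$ unless $\beta=0$ or
$\beta=\al_j$. Hence only the terms
$H-(q_j-q_j^{-1})\,b\,e\ot x^-_{j,1}$ of $\Delta'(h)$ contribute to
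\eqref{basic}. We have
$$
x_{-n}h=hx_{-n}-b\,x_{1-n},\qquad
(q_j-q_j^{-1})\,x_{-n}x^-_{j,1}\equiv\phi_{1-n}\mod L^-.
$$
Thus \eqref{basic} reads $HZ_n-bZ_{n-1}-b(e\ot\phi_{1-n})D=Z_nH$, that
is,
$$
Z_{n-1}=\sigma(Z_n)-(e\ot\phi_{1-n})D,\qquad
\sigma=b^{-1}\ad(h\ot1).
$$
The derivation $\sigma$ kills $D$, sends $x_n\ot1$ to $x_{n+1}\ot1$, and
raises the degree of the first factor by $1$. In particular,
$\sigma^N(Z_N)$ has no terms of degree less than $N$. Iterating the
recursion, we find
\begin{equation}\label{Z0}
Z_0=-\sum_{n\ge0}(x_n\ot\phi_{-n})D
=\sum_{n\ge0}(x_n\ot\phi^-_{-n})D-(e\ot k)D.
\end{equation}

Finally, \eqref{R} for $x=e$ says that
$(1\ot e+e\ot k)\Theta=\Theta(e\ot k^{-1}+1\ot e)$. Its projection is
$Z_0+(e\ot k)D=D(e\ot k^{-1})$. Together with \eqref{Z0}, this is
\eqref{De}.
\end{proof}

The next lemma shows that these relations leave no freedom.

\begin{lem}\label{centralizer}
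Let $c\in U$ have weight $0$ and positive degree, and commute with
$x^+_{j,m}$ for all $j\in I$ and $m\ge0$. Then $c$ acts by $0$ on every
irreducible representation.
\end{lem}

\begin{proof}
We first show that $c_0=\hc(c)$ vanishes. By \eqref{ideals}, $c-c_0$ lies
in $L^-$, and it is also a finite sum $\sum_sy_sx^+_{j_s,m_s}$ with
$\wt y_s=-\al_{j_s}$. Reducing the equation $cx^+_{j,m}=x^+_{j,m}c$
modulo $L^-$, we get
\begin{equation}\label{bounded}
[c_0,x^+_{j,m}]=\sum_{s:\,j_s=j}\hc(x^+_{j,m}y_s)\,x^+_{j,m_s},
\qquad m\ge0.
\end{equation}
On the other hand, by \eqref{rel},
$x^+_{j,m}c_0=\sum_tb_tx^+_{j,m+t}$, a finite sum with coefficients
$b_t\in U^0$ independent of $m$. For $a\in\C^\times$ we have
$\sum_tb_ta^t=\psi_{j,a}(c_0)$, where $\psi_{j,a}$ is the automorphism of
$U^0$ given by
$$
k_\la\mapsto q^{-(\la,\al_j)}k_\la,\qquad
h_{i,n}\mapsto h_{i,n}-[nB_{ij}]_q\,a^n/n.
$$
The $x^+_{j,m}$ are non-zero and have distinct degrees, so by the
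triangular decomposition they are linearly independent over $U^0$. For
large $m$ the two sides of \eqref{bounded} involve different generators,
and so both vanish. Hence $\psi_{j,a}(c_0)=c_0$ for all $j$ and $a$.

It follows that $c_0$, as a polynomial in finitely many variables
$h_{i,n}$, is invariant under translation by the vectors
$\big([nB_{ij}]_q(a^n-1)/n\big)_{i,n}$, and therefore by their linear
span. They span the whole space, since the functions $a^n-1$, $n\ne0$,
are linearly independent and the matrices
$([nB_{ij}]_q)=[n]_q([B_{ij}]_{q^n})$ are invertible. So $c_0\in\C[P]$.
As its degree is positive, $c_0=0$.

Now let $V$ be irreducible, with highest weight vector $v$. Then
$cv=c_0v=0$. If $cV\ne0$, choose a weight vector $w$ of maximal weight
with $cw\ne0$. For $m\ge0$ we have $x^+_{j,m}cw=cx^+_{j,m}w=0$. By
Sect.~\ref{shift}, $cw$ is then killed by all the $E_j^+$, and by
Sect.~\ref{fd} it is a multiple of $v$. But $w$ has the same weight as
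$cw$, so $w\in\C v$ and $cw=0$, a contradiction.
\end{proof}

\subsection{The image of $\chi_q$}

The variables of \cite{FR} are the series
$$
Y_{i,a}=q^{2(\rho,\omega_i)}k_{-\omega_i}
\exp\Big(-(q-q^{-1})\sum_{n>0}\wti h_{i,-n}a^nz^n\Big),\qquad
\wti h_{i,-n}=[r_i]_{q^n}\sum_j\wti B_{ij}(q^n)h_{j,-n}.
$$
We write $Y^m=\prod_{i,a}Y_{i,a}^{m_{i,a}}$.

\begin{prop}\label{formula}
For every representation $V$ we have $\chi_q(V)=\sum_m(\dim V_m)\,Y^m$.
\end{prop}

\begin{proof}
Both sides are additive in exact sequences, so we may assume that $V$ is
irreducible. Put
$$
K=\exp\Big(-\sum_{n>0}\sum_{i\in I}
\frac{n(q-q^{-1})^2}{q_i^n-q_i^{-n}}\,h_{i,n}\ot\wti h_{i,-n}\Big).
$$
By \eqref{rel} and the definition of $\wti B$,
$$
[\log K,\,x^+_{j,m}\ot1]=-(q-q^{-1})\sum_{n>0}x^+_{j,m+n}\ot h_{j,-n}.
$$
Exponentiating, we see that $K$ satisfies the same relation \eqref{De} as
$D$. It also commutes with $h_{j,1}\ot1$. Hence $K^{-1}D$ commutes with
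$h_{j,1}\ot1$ and $e_j\ot1$, and so with $x^+_{j,m}\ot1$ for all $m\ge0$.
Expand $K^{-1}D-1$ by the degree of the first factor and in a basis of
$U^0$ in the second. Each coefficient satisfies the conditions of
Lemma~\ref{centralizer}. Therefore $D=K$ when the first factor acts on
$V$, and
$$
\chi_q(V)=\Tr_V\big[(k_{2\rho}\ot1)\,(\tau_z\ot\id)(K)\,T\big].
$$
Now use Proposition~\ref{spectra}. On $V_m$ the commuting operators
$h_{i,n}$ are simultaneously triangular, with eigenvalues \eqref{eigen},
and $(k_{2\rho}\ot1)T$ acts as $q^{2(\rho,\la(m))}k_{-\la(m)}$. So the
trace over $V_m$ equals $(\dim V_m)Y^m$.
\end{proof}

Let $\yy=\Z[Y_{i,a}^{\pm1}]_{i\in I;\,a\in\C^\times}$. Let $\chi$ be the
ordinary character of $U_q\g$--modules, with $y_i$ corresponding to
$\omega_i$, and let $\beta$ send $Y_{i,a}$ to $y_i$. For $J\subset I$,
let $\uqg_J$ be the quantum affine algebra of the subdiagram $J$, with
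the same $r_i$. It acts on representations of $\uqg$ through the
generators $k_i^{\pm1},h_{i,n},x^\pm_{i,m}$, $i\in J$. Denote its
$q$--character by $\chi_{q,J}$ and its Laurent polynomial ring by
$\yy_J$. Let $\beta_J:\yy\to\yy_J$ send $Y_{i,a}$ to $Y_{i,a}$ if
$i\in J$, and to $1$ otherwise. We write $\res$ and $\res_J$ for the
restriction maps.

\begin{thm}[{Frenkel--Reshetikhin \cite[Theorem~3]{FR}}]\label{main}
\hfill

{\rm(1)} The series $Y_{i,a}$ are algebraically independent, and $\chi_q$
is an injective ring homomorphism $\Rep\uqg\to\yy$.

{\rm(2)} We have $\beta\circ\chi_q=\chi\circ\res$.

{\rm(3)} We have $\beta_J\circ\chi_q=\chi_{q,J}\circ\res_J$ for every
$J\subset I$.
\end{thm}

\begin{proof}
The $\wti h_{i,-n}$ are algebraically independent over $\C[P]$.
Specialize them to arbitrary numbers $t_{i,n}$, and the $k_\la$ to $1$.
Then $Y^m$ becomes a non-zero constant times
$$
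\exp\Big(-(q-q^{-1})\sum_{i,n}t_{i,n}z^n\sum_am_{i,a}a^n\Big).
$$
This is a character of the additive group of families $(t_{i,n})$, with
values in $\C((z))^\times$. Distinct $m$ give distinct characters, so the
$Y^m$ are linearly independent by Dedekind's lemma. By Lemma~\ref{hom}
and Proposition~\ref{formula}, $\chi_q$ is a ring homomorphism into
$\yy$.

Let $V$ be irreducible, with highest weight vector $v\in V_m$. Then
$\chi_q(V)$ equals $Y^m$ plus monomials of lower weight. The family $m$
determines the weight of $v$ and the eigenvalues of the $\Phi_i^+(u)$ on
it. By Lemma~\ref{rational} it also determines those of the
$\Phi_i^-(u)$, and hence it determines $V$ (Sect.~\ref{fd}). So in a
non-trivial linear combination of $q$--characters of irreducible
representations, a highest monomial of maximal weight cannot cancel. This
proves (1).

Part (2) follows from Proposition~\ref{formula} and the inclusion
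$V_m\subset V_{\la(m)}$. For (3), note that $\ga_i^m$ depends only on the
$m_{i,a}$ with the same index $i$. Hence the generalized eigenspaces of
$\res_JV$ are the sums of the $V_m$ with given $(m_{i,a})_{i\in J}$. It
remains to apply Proposition~\ref{formula} to $\uqg$ and to $\uqg_J$.
\end{proof}

\begin{cor}
The ring $\Rep\uqg$ is commutative, and
$\dim(V\ot W)_m=\sum_{m'+m''=m}\dim V_{m'}\dim W_{m''}$ for any
representations $V$ and $W$.
\end{cor}

\begin{rem}
We never had to know which monomials occur as highest monomials of
irreducible representations. By \cite{CP2}, they are exactly those
without negative exponents. Combining this with Theorem~\ref{main}, one
recovers, as in \cite{FR}, the further statement that $\Rep\uqg$ is a
polynomial ring in the classes of the fundamental representations.
\end{rem}

\end{document}
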